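\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathtt{X}}
\newcommand{\U}{\mathbin{\mathtt{U}}}
\newcommand{\R}{\mathbin{\mathtt{R}}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\Pp}{\mathtt{P}}
\newcommand{\true}{\mathtt{t\!t}}
\newcommand{\ctls}{\ensuremath{\mathrm{CTL}^*}}
\newcommand{\ctlp}{\ensuremath{\mathrm{CTL}^*[\Pp]}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\bnd}{\mathsf{bnd}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\K}{\mathcal{K}}
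\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\game}[1]{\mathcal{G}^{#1,k}_{\vartheta}}

\title{Satisfiability Games for Branching-Time Logics\\ with Probabilistic Path Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedmann, Latte and Lange characterised satisfiability in the branching-time logic \ctls{} by a game that can be solved in doubly exponential time. We extend their theorem, with the same complexity, to the logic that has the path quantifiers ``with positive probability'' and ``almost surely'' next to ``for some path'' and ``for all paths''. The best published upper bound for this logic was 3NEXPTIME $\cap$ co-3NEXPTIME.

Over Markov chains, satisfiability splits into three problems: one may admit all countable chains, only those whose transition probabilities are bounded away from zero, or only finite ones. We give a game for each of them and for every bound $k\ge2$ on the number of successors of a state. This includes satisfiability over the binary tree with the coin-tossing measure. All these problems are 2EXPTIME-complete. Linear branching-width always suffices, and a formula that has a finite model has one of doubly exponential size.
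\end{abstract}

\section{Introduction}

The logic \ctls{}~\cite{EH86} describes a system by what happens on some or on all of its runs. For a randomised system one also wants to say what happens almost surely or with positive probability, and often both kinds of statement are needed. A protocol should terminate almost surely, for instance, but it should violate mutual exclusion on no run at all. The logic \ctlp{} studied here allows the four quantifiers to be nested freely. Fournier and Gimbert~\cite{FG18} call it $\ctls[\exists,\forall,\mathbb P_{>0},\mathbb P_{=1}]$. Arbitrary probability thresholds cannot be added, since they make satisfiability undecidable already for PCTL~\cite{CK24,CK25}.

\subsubsection*{Automata-theoretic approaches.}
Satisfiability for \ctls{} is 2EXPTIME-complete~\cite{VS85,EJ99}. For the probabilistic quantifiers, automata-based procedures have so far cost a further exponential. The work of Br\'azdil, Forejt and Ku\v cera~\cite{BFK08} gives a 3EXPTIME bound if these are the only quantifiers (see~\cite{FG18}). Boja\'nczyk, Gimbert and Kelmendi~\cite{BGK17} decided emptiness for nonzero automata, which combine sure, almost-sure and positive acceptance on trees. With an alternating version of these automata, Fournier and Gimbert~\cite{FG18} placed satisfiability for the whole of \ctlp{} in 3NEXPTIME $\cap$ co-3NEXPTIME. To our knowledge this bound has not been improved in the literature.

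\subsubsection*{Other approaches.}
Lehmann and Shelah~\cite{LS82} axiomatised the fragment with probabilistic quantifiers only. They distinguished general, bounded and finite Markov chains, which give three different logics. Kraus and Lehmann~\cite{KL83} decided these in nondeterministic doubly exponential time. Singly exponential procedures are known for CTL-like fragments without ordinary path quantifiers~\cite{HS86,BFKK08}.

\subsubsection*{The game-based framework.}
Friedmann, Latte and Lange~\cite{FLL13} showed that a \ctls{} formula is satisfiable exactly if player~0 wins a game whose positions are sets of blocks of subformulas. Automata enter only afterwards, to check the winning condition, and the resulting procedure is optimal. We prove the same for \ctlp{} over each of the three classes of chains.

The obstacle is that a claim of positive probability speaks about many paths, whereas a play is one path. We attach each such claim to a single path all the same, and let the winning condition say what this path must achieve. In general chains the path only has to meet the claim and all almost-sure requirements, because it can be given positive mass. In finite chains player~0 must eventually \emph{commit} to the claim, that is, declare that it has become almost sure. In bounded chains a commit \emph{locks} the game. Player~0 may then postpone her other duties until player~1 releases the lock. In the model that we extract, locks are released so rarely that each lasts forever with probability at least $1/2$.

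\subsubsection*{Advantages of the game-based approach.}
\begin{itemize}[leftmargin=1.2em]
\item[--] It gives deterministic doubly exponential procedures for \ctlp{} over general, bounded and finite chains. These are optimal, even for the three fragments of Lehmann and Shelah.
\item[--] The branching-width of the model can be prescribed. The binary tree with a fair coin is a special case.
\item[--] The doubly exponential bound on finite models and the linear bound on the branching-width carry over from \ctls.
\item[--] No probability occurs in the games. The decision procedure is a reduction to ordinary parity games.
\end{itemize}

\subsubsection*{Organisation.}
Section~\ref{sec:logic} introduces the logic. Section~\ref{sec:games} defines the games and states the main theorem, which is proved in Section~\ref{sec:correct}. Section~\ref{sec:decide} derives the decision procedure and the bounds on models. Section~\ref{sec:fragments} treats fragments and the lower bound. Section~\ref{sec:compare} relates the construction to earlier methods, and Section~\ref{sec:further} lists open questions.

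\section{The Full Branching-Time Logic with Probabilities}\label{sec:logic}

A \emph{Markov chain} $M=(S,s^*,\mu,\lambda)$ consists of a countable set $S$ of states, an initial state $s^*$, a probability distribution $\mu(s,\cdot)$ on $S$ for each state $s$, and a set $\lambda(s)$ of propositions for each state $s$. A state $t$ is a \emph{successor} of $s$ if $\mu(s,t)>0$. A \emph{path} is an infinite sequence $\pi=\pi(0)\pi(1)\dots$ in which each state is followed by a successor, and $\pi^i$ is its suffix from position~$i$. The usual measure on the paths from $s$ is written $\Pr_s$.

A chain has \emph{width at most $k$} if no state has more than $k$ successors. It is \emph{bounded} if there is an $\varepsilon>0$ such that all nonzero values of $\mu$ are at least $\varepsilon$. We write $\gen$, $\bnd$ and $\fin$ for the classes of all, of bounded and of finite chains.

Formulas are given by
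\[
\varphi ::= \true\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\E\varphi\mid\Pp\varphi .
\]
They are interpreted on paths. Propositions, Boolean connectives, next and until have their usual meaning, and
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
\pi\models\E\varphi & \text{some path from $\pi(0)$ satisfies $\varphi$},\\
\pi\models\Pp\varphi & \Pr_{\pi(0)}\{\rho\mid\rho\models\varphi\}>0 .
\end{array}
\]
We use the standard abbreviations $\vee,\F,\G,\R$, together with $\A\varphi:=\neg\E\neg\varphi$ and $\Pp_{=1}\varphi:=\neg\Pp\neg\varphi$. The size $|\varphi|$ is the number of subformulas. A formula is \emph{quantified} if it has the form $Q\psi$ with $Q\in\{\E,\Pp\}$. A \emph{state formula} is a Boolean combination of $\true$, propositions and quantified formulas. Its truth depends only on the first state of a path. The logic \ctlp{} consists of all state formulas, and $M$ is a \emph{model} of $\vartheta$ if $\vartheta$ is true at $s^*$. The state formulas without $\Pp$ form \ctls.

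\begin{proposition}[\cite{FLL13}]\label{prop:fll}
To each $\vartheta\in\ctls$ one can associate a game, solvable in doubly exponential time, which player~0 wins iff $\vartheta$ is satisfiable. A satisfiable $\vartheta$ has a model of size $2^{2^{O(|\vartheta|)}}$ and width at most $|\vartheta|$.
\end{proposition}

So the three classes of chains satisfy the same \ctls{} formulas. This fails for \ctlp.

\begin{example}\label{ex:classes}
Let $\vartheta_1=\Pp\G(\neg p\wedge\E\X p)$ and $\vartheta_2=\Pp\G(\neg p\wedge\E\F p)$. The formula $\vartheta_1$ holds in an infinite line of $\neg p$-states whose $i$-th state moves to a $p$-state with probability $2^{-i-1}$. It has no bounded model, since there each step from a state satisfying $\E\X p$ hits $p$ with probability at least $\varepsilon$. The formula $\vartheta_2$ holds in a random walk on $\mathbb N$ that drifts upwards, starts at $1$ and has $p$ only at $0$. It has no finite model.
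\end{example}

We use two standard facts. A \emph{bottom component} of a finite chain is a strongly connected set of states that cannot be left.

\begin{proposition}[see \cite{Wil91,BK08}]\label{prop:prob}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item (L\'evy's zero-one law.) Let $Z$ be a measurable set of paths from $s$. For almost every $\pi$, the probability $\Pr_s(Z\mid\pi(0)\dots\pi(j))$ tends to $1$ if $\pi\in Z$, and to $0$ otherwise.
\item In a finite chain, the states that a path visits infinitely often almost surely form a bottom component. Every reachable bottom component arises in this way with positive probability.
\end{enumerate}
\end{proposition}

\section{Satisfiability Games for \texorpdfstring{\ctlp}{CTL*[P]}}\label{sec:games}

Fix a state formula $\vartheta$. By adding a valid conjunct we may assume that $\Pp\true$ is one of its subformulas. Let $n=|\vartheta|$, and let $m$ be the number of its quantified subformulas.

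\subsection{The Game Rules}

A \emph{label} is a set $a$ of state subformulas of $\vartheta$ that contains $\true$ and $\Pp\true$ and respects the Boolean connectives. The latter means that for state subformulas, $\neg\chi\in a$ iff $\chi\notin a$, and $\chi_1\wedge\chi_2\in a$ iff $\chi_1,\chi_2\in a$. Let $\Sigma$ be the set of labels. On a \emph{word} $w=a_0a_1\dots\in\Sigma^\omega$ we read the subformulas of $\vartheta$ as linear-time formulas: a state formula holds on $w$ iff it belongs to $a_0$, and the other formulas are evaluated as usual. The suffix $a_ia_{i+1}\dots$ is written $w^i$.

For a quantified subformula $\xi=Q\psi$, let $\Cl(\xi)$ be the least set that contains $\psi$ and, with each member that is not a state formula, the immediate subformulas of that member. A \emph{block of $\xi$} is a subset of $\Cl(\xi)$, tagged with $\xi$. It is an \emph{$\E$-block} or a \emph{$\Pp$-block} according to $Q$. Let $N$ be the total number of blocks, so $N\le m2^n$. A block $b$ of $\xi$ \emph{holds} on $w$ if $b=\{\chi\in\Cl(\xi)\mid w\models\chi\}$. Exactly one block of each $\xi$ holds on each word.

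For a label $a$ and a block $c$ of $\xi$, we define a block $b=a\cdot c$ of $\xi$ by induction on the members of $\Cl(\xi)$. A state formula is in $b$ iff it is in $a$. For the other formulas,
\[
\begin{array}{r@{\quad\text{iff}\quad}l}
\neg\chi\in b & \chi\notin b,\\
\chi_1\wedge\chi_2\in b & \chi_1\in b\text{ and }\chi_2\in b,\\
\X\chi\in b & \chi\in c,\\
\chi_1\U\chi_2\in b & \chi_2\in b,\text{ or }\chi_1\in b\text{ and }\chi_1\U\chi_2\in c .
\end{array}
\]
The next lemma is the familiar tableau lemma for linear time~\cite{VW94}.

\begin{lemma}\label{lem:blocks}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $c$ holds on $w$, then $a\cdot c$ holds on $aw$.
\item Let $w=a_0a_1\dots$ and $b_i=a_i\cdot b_{i+1}$ for all $i$. Then each $b_i$ holds on $w^i$ iff for all $i$ and all $\chi_1\U\chi_2\in b_i$ there is a $j\ge i$ with $\chi_2\in b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
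Part (a) is the expansion law for until, and the ``only if'' of (b) is immediate. For the converse we show by induction on $\chi$ that $\chi\in b_i$ iff $w^i\models\chi$. Only $\chi=\chi_1\U\chi_2$ needs an argument. If $\chi\in b_i$, take the least $j\ge i$ with $\chi_2\in b_j$. The clause for until puts $\chi_1$ into $b_i,\dots,b_{j-1}$, so $w^i\models\chi$. If $w^i\models\chi$, apply the same clause backwards from the first position $j\ge i$ where $\chi_2$ holds.
\end{proof}

\begin{definition}\label{def:rules}
Let $\K\in\{\gen,\bnd,\fin\}$ and $k\ge2$. The numbers $1,\dots,k$ are called \emph{directions}. A \emph{configuration} of the game $\game{\K}$ is a set $\Gamma$ of blocks, of which at most one carries a \emph{focus}, together with a flag saying \emph{open} or \emph{locked}. The initial configuration is empty and open. A round consists of the following steps.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
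\item Player~0 picks a label $a$, which in the first round must contain $\vartheta$. She picks a set $\Delta\supseteq\Gamma$ of blocks such that for each $Q\psi\in a$ some block of $Q\psi$ in $\Delta$ contains $\psi$.
\item For each $b\in\Delta$ she picks a direction $d(b)$ and a block $b^+$ with $a\cdot b^+=b$.
\item This step is played if $\K\neq\gen$ and the configuration is open. If the configuration has no focus, she may \emph{place} one on a $\Pp$-block in $\Delta$. If it has one, she may \emph{commit}, which removes the focus.
\item This step is played if the configuration is locked. She names a direction, the \emph{guide}, and she may announce a \emph{checkpoint}.
\item Player~1 picks a direction $d$. The next set of blocks is $\{b^+\mid b\in\Delta,\ d(b)=d\}$. A focus on $b$ moves to $b^+$ if $d(b)=d$, and is lost otherwise.
\end{enumerate}
Locked configurations occur only for $\K=\bnd$. There a commit locks the next configuration, and the game stays locked until player~1 \emph{releases} the lock, which he may do together with any of his moves from a locked configuration. If player~0 cannot move, she loses.
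\end{definition}

\subsection{The Winning Conditions}

Consider an infinite play. Let $a_j$, $\Delta_j$ and $d_j$ be the choices made in round $j$, and call $w=a_0a_1\dots$ the word of the play.

\begin{definition}
A word $w=a_0a_1\dots$ is \emph{legal} if $w^i\models\psi$ implies $\E\psi\in a_i$, for all $i$ and all subformulas $\E\psi$. It is \emph{typical} if $w^i\models\psi$ implies $\Pp\psi\in a_i$, for all $i$ and all subformulas $\Pp\psi$.
\end{definition}

\begin{definition}
A \emph{trace} is a maximal sequence $b_i,b_{i+1},\dots$ with $b_j\in\Delta_j$ in which consecutive members satisfy $d(b_j)=d_j$ and $b_{j+1}=b_j^+$. It is an \emph{$\E$-trace} or a \emph{$\Pp$-trace} according to its blocks. An infinite trace is \emph{truthful} if each $b_j$ holds on $w^j$.
\end{definition}

Given $a_j$, the block $b^+$ determines $b$. Hence traces never merge, and every block in $\Delta_j$ lies on exactly one trace. By Lemma~\ref{lem:blocks}(a), if $b_j$ holds on $w^j$, then the earlier blocks of the trace hold at their positions too. Player~1 \emph{follows} a block by always choosing the direction of the current block of its trace.

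A commit is made \emph{on} the trace that carries the focus. It is \emph{honoured} if the block on which this focus was placed, in round $i$ say, holds on $w^i$. A play is \emph{settled} if all but finitely many of its configurations are locked. Such a play has a last commit.

\begin{definition}\label{def:win}
Consider the following properties of an infinite play.
\begin{itemize}[leftmargin=3em]
\item[(E)] $w$ is legal, and every infinite $\E$-trace is truthful.
\item[(T)] Every infinite $\Pp$-trace is truthful, and if there is one, then $w$ is typical.
\item[(C)] Infinitely many commits are made on every infinite $\Pp$-trace.
\item[(F)] If there are infinitely many commits, then $w$ is typical and all commits are honoured.
\item[(S1)] If player~1 chooses the guide in all but finitely many rounds, then there are infinitely many checkpoints.
\item[(S2)] If there are infinitely many checkpoints, then $w$ is legal and typical and the last commit is honoured.
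\end{itemize}
Player~0 wins a play of $\game{\gen}$ if (E) and (T) hold. She wins a play of $\game{\fin}$ if (E), (C) and (F) hold. She wins a play of $\game{\bnd}$ if it is unsettled and (E) and (C) hold, or if it is settled and (S1) and (S2) hold.
\end{definition}

\begin{example}
Locks tell the formulas of Example~\ref{ex:classes} apart. For $\vartheta_2$, player~0 can honour a commit to $\G(\neg p\wedge\E\F p)$ by avoiding $p$ for as long as the lock lasts. She postpones the blocks containing $\F p$, which a settled play permits, and fulfils them after a release. For $\vartheta_1$ this fails, since $\X p$ cannot be postponed. Player~1 steps to $p$ inside the lock and then chooses the guide forever.
\end{example}

\begin{theorem}\label{thm:main}
Let $\vartheta\in\ctlp$, $\K\in\{\gen,\bnd,\fin\}$ and $k\ge2$. Then $\vartheta$ has a model in $\K$ of width at most $k$ iff player~0 has a winning strategy for $\game{\K}$. If $k\ge m+2$, this is also equivalent to $\vartheta$ having a model in $\K$ of any width.
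\end{theorem}

The next section contains the proof.

\section{Correctness Proofs}\label{sec:correct}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:sound} and~\ref{thm:complete} below. Given a chain and a map $\ell\colon S\to\Sigma$, the \emph{word} of a path is its image under $\ell$. A block holds on a path if it holds on its word.

\subsection{Soundness}

\begin{lemma}\label{lem:label}
Let $M$ be a chain whose states are all reachable from $s^*$. Let $\ell\colon S\to\Sigma$ be such that $\lambda(s)$ is the set of propositions in $\ell(s)$, and suppose the following.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3.2em]
\item The word of every path from $s^*$ is legal.
\item The word of almost every path from $s^*$ is typical.
\item If $\E\psi\in\ell(s)$, then the word of some path from $s$ satisfies $\psi$.
\item If $\Pp\psi\in\ell(s)$, then the paths from $s$ whose words satisfy $\psi$ have positive probability.
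\end{enumerate}
Then $\ell(s)$ is the set of state subformulas that are true at $s$.
\end{lemma}

\begin{proof}
We use induction on state subformulas. Only $Q\psi$ needs an argument. By the induction hypothesis a path satisfies $\psi$ iff its word does. So if $Q\psi\in\ell(s)$, then $Q\psi$ is true at $s$ by (M3) or (M4). Suppose $Q\psi\notin\ell(s)$, and fix a finite path from $s^*$ to $s$. It has positive probability. Applying (M1) or (M2) to its extensions shows that no path, respectively almost no path, from $s$ satisfies $\psi$.
\end{proof}

\begin{theorem}\label{thm:sound}
If player~0 has a winning strategy for $\game{\K}$, then $\vartheta$ has a model in $\K$ of width at most $k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:solve}, whose proof does not depend on this section, she has a winning strategy with finite memory. Call the pair of configuration and memory content at the start of a round a \emph{situation}. The situation determines her moves in that round, and together with player~1's move it determines the next situation. Let $H$ be the number of reachable situations.

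In each case we build a chain, label its states with the labels that she picks, and verify (M1)--(M4). This suffices because the first label contains $\vartheta$. Note that every label contains $\Pp\true$, so every $\Delta$ contains a $\Pp$-block.

\medskip\noindent\textbf{General chains.}
The states are the nodes of the tree $\{1,\dots,k\}^*$. Its branches correspond to the plays that conform to the strategy. Each node $x$ and each $\Pp$-block $b$ in the set $\Delta$ played at $x$ determine a branch, obtained by following $b$ from $x$. Let $\Pi$ be the countable set of these branches. Choose a probability measure $\nu$ on $\Pi$ that gives each member positive weight, and let $\nu(x)$ be the total weight of the members through $x$. Then $\nu(x)>0$ for all $x$. Put $\mu(x,xd)=\nu(xd)/\nu(x)$. The measure $\Pr_x$ is $\nu$ conditioned on passing through $x$, since the two agree on cylinders.

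Property (M1) holds by (E). So does (M3), by following a block of $\E\psi$ that contains $\psi$. Every member of $\Pi$ has an infinite $\Pp$-trace, so (T) gives (M2). If $\Pp\psi\in\ell(x)$, follow a block of $\Pp\psi$ that contains $\psi$. By (T) the resulting path from $x$ satisfies $\psi$, and it has positive probability. This is (M4).

\medskip\noindent\textbf{Finite chains.}
The states are the reachable situations, each paired with the direction chosen last, and the initial situation. Each direction is taken with probability $1/k$. There are at most $kH+1$ states, and the paths from the initial state correspond to the conforming plays. Properties (M1) and (M3) follow from (E) as before.

By (C), following a $\Pp$-block from any state leads to a commit. Hence every bottom component contains a state at which she commits. By Proposition~\ref{prop:prob}(b), almost every path from any state has infinitely many commits. Now (F) gives (M2).

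For (M4) let $\Pp\psi\in\ell(s)$. Take a finite path to $s$ and extend it by following a block $b$ of $\Pp\psi$ that contains $\psi$. By (C), a focus is placed on this trace after $s$ and is later committed. Cut the path at that commit. Almost every continuation has infinitely many commits, and so honours this one. On these continuations $b$ holds from $s$, by Lemma~\ref{lem:blocks}(a). They have positive probability.

\medskip\noindent\textbf{Bounded chains.}
The states are again the nodes of $\{1,\dots,k\}^*$. Choose any transition probabilities such that each child has probability at least some fixed $\varepsilon>0$. As $k\ge2$, each child has probability at most $1-\varepsilon$. For $r=1,2,\dots$ choose a positive multiple $L_r$ of $H$ with
\begin{equation}\label{eq:windows}
(1-\varepsilon^H)^{L_r/H}+N(1-\varepsilon)^{L_r}\le2^{-r-1}.
\end{equation}
Divide the rounds of each lock into consecutive \emph{windows} of lengths $L_1,L_2,\dots$. Player~1 releases a lock only in the last round of a window. He does so iff the window contains no checkpoint, or some block from its first round has been followed in all its rounds. With this rule the directions determine his moves completely. So every node gets a label, and every branch is a conforming play. The rule has the following consequence.
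\begin{equation}\label{eq:settled}
\text{A settled branch has infinitely many checkpoints and no infinite trace.}
\end{equation}

\emph{Given the history up to its start, a lock lasts forever with probability at least $1/2$.} Suppose that from a reachable locked situation player~1 chooses the guide $H$ times without releasing. Then a checkpoint occurs in these rounds. Otherwise a situation would repeat, and he could continue forever without a checkpoint, contrary to (S1). So any $H$ consecutive rounds of a window contain a checkpoint with conditional probability at least $\varepsilon^H$. Moreover, each of the at most $N$ blocks from the first round of the $r$-th window is followed throughout with probability at most $(1-\varepsilon)^{L_r}$. By~\eqref{eq:windows}, the $r$-th window ends in a release with conditional probability at most $2^{-r-1}$. These numbers sum to $1/2$.

\emph{Almost every branch is settled.} From a reachable open situation, following a $\Pp$-block leads to a commit within $HN$ rounds. Otherwise a pair of a situation and a followed block would repeat, and player~1 could produce an unsettled play that violates (C). So at every node with an open configuration, the conditional probability of settling is at least $\varepsilon^{HN}/2$. An unsettled branch visits infinitely many such nodes. By Proposition~\ref{prop:prob}(a), the unsettled branches form a null set.

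Unsettled branches are legal by (E). Settled branches are legal and typical by~\eqref{eq:settled} and (S2). This gives (M1) and (M2). A branch obtained by following a block is unsettled by~\eqref{eq:settled}, so (E) gives (M3).

For (M4) let $\Pp\psi\in\ell(x)$, and follow a block $b$ of $\Pp\psi$ that contains $\psi$. This branch is unsettled. By (C), a focus is placed on the trace below $x$ and is committed at some node $y$. Given that a path passes through $y$, the resulting lock lasts forever with probability at least $1/2$. In that event the commit is honoured, by~\eqref{eq:settled} and (S2), and so $b$ holds from $x$.
\end{proof}

\subsection{Completeness}

Let $M$ be a model of $\vartheta$, and let $\ell(s)$ be the set of state subformulas true at $s$. A path satisfies a subformula of $\vartheta$ iff its word does. In particular the word of every path is legal.

An $\E$-block is \emph{available} at $s$ if it holds on some path from $s$. A $\Pp$-block is \emph{available} at $s$ if the paths from $s$ on which it holds have positive probability. If $Q\psi\in\ell(s)$, then some block of $Q\psi$ that contains $\psi$ is available at $s$. A path $\pi$ is \emph{generic} if, for all $i$, every $\Pp$-block that holds on $\pi^i$ is available at $\pi(i)$.

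\begin{lemma}\label{lem:generic}
Almost every path from any state is generic. A path with a generic suffix is generic. The word of a generic path is typical.
\end{lemma}

\begin{proof}
For each position $i$, state $t$ and $\Pp$-block $b$ that is not available at $t$, the paths with $\pi(i)=t$ and $b$ holding on $\pi^i$ form a null set. There are countably many such sets, which proves the first claim. If $t$ is a successor of $s$ and $c$ is available at $t$, then $\ell(s)\cdot c$ is available at $s$ by Lemma~\ref{lem:blocks}(a). This proves the second. Finally, let $\pi$ be generic and $\pi^i\models\psi$ for a subformula $\Pp\psi$. The block of $\Pp\psi$ that holds on $\pi^i$ contains $\psi$ and is available at $\pi(i)$. Hence $\Pp\psi\in\ell(\pi(i))$.
\end{proof}

A \emph{witness} for $b$ at $s$ is a path from $s$ on which $b$ holds and which is generic if $b$ is a $\Pp$-block. A block has a witness at $s$ iff it is available at $s$.

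\begin{theorem}\label{thm:complete}
Let $\vartheta$ have a model $M$ in $\K$, and suppose that $M$ has width at most $k$ or that $k\ge m+2$. Then player~0 has a winning strategy for $\game{\K}$.
\end{theorem}

\begin{proof}
We first describe a \emph{basic strategy} for steps (R1) and (R2). Player~0 keeps a current state $s$, initially $s^*$, and a witness at $s$ for each block in $\Gamma$. She plays the label $\ell(s)$. For each $Q\psi\in\ell(s)$ she adds one available block of $Q\psi$ that contains $\psi$, and she chooses a witness for it unless it is in $\Gamma$ already.

She then lists successors $t_1,\dots,t_k$ of $s$, with repetitions allowed. For $b\in\Delta$ with witness $\pi$, she chooses $d(b)$ with $t_{d(b)}=\pi(1)$, and she lets $b^+$ be the block of the same formula that holds on $\pi^1$. If $M$ has width at most $k$, her list contains all successors. Otherwise she gives different blocks different directions. Then always $|\Gamma|\le1$ and $|\Delta|\le m+1<k$, so this is possible. In both cases she can include one further successor of her choice in the list.

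When player~1 picks $d$, she moves to $t_d$. If $d(b)=d$, then $\pi^1$ becomes the witness for $b^+$. Thus an infinite trace whose witness is replaced only finitely often is truthful, because from some point on her states run along that witness.

\medskip\noindent\textbf{General chains.}
She plays the basic strategy. Her states form a path, so $w$ is legal, and all infinite traces are truthful. If there is an infinite $\Pp$-trace, her path has a generic suffix, and $w$ is typical by Lemma~\ref{lem:generic}. So (E) and (T) hold.

\medskip
In the other two games she also keeps the current $\Pp$-traces in a queue. New traces are appended, and traces that end are deleted. She always places the focus on the trace at the head, and then moves this trace to the end. Only finitely many traces are ever ahead of a given one. Hence:
\begin{equation}\label{eq:queue}
\begin{minipage}{0.85\linewidth}
If the focus is placed infinitely often, then every infinite $\Pp$-trace receives it infinitely often.
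\end{minipage}
\end{equation}
A focus on an infinite trace is never lost.

\medskip\noindent\textbf{Finite chains.}
The generic paths form an $\omega$-regular subset of $S^\omega$. Replace $M$ by the reachable part of its product with a deterministic parity automaton for this set. This preserves width, labels and availability. Now the set of states visited infinitely often decides whether a path from $s^*$ is generic. By Proposition~\ref{prop:prob}(b) and Lemma~\ref{lem:generic}, every path from $s^*$ for which this set is a bottom component is generic.

She plays the basic strategy and places the focus whenever the rules allow it. On placing it on $b$ at $s$, she replaces the witness of $b$ by a witness $\pi$ for which there is a $j\ge1$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pi(0)\dots\pi(j)$ contains all states of some bottom component, and
\item $\Pr_s(b\text{ holds}\mid\pi(0)\dots\pi(j))=1$.
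\end{enumerate}
Such a witness exists. The probability in (ii) equals $\sum_{c\in C}\Pr_{\pi(j)}(c\text{ holds})$, where $C$ is the set of blocks $c$ with $\ell(\pi(0))\cdot(\cdots(\ell(\pi(j-1))\cdot c)\cdots)=b$. As $M$ is finite, it takes only finitely many values. By Proposition~\ref{prop:prob}, almost every path on which $b$ holds therefore satisfies (i) and (ii) for all large $j$. These paths have positive probability, and almost all of them are generic.

If the focus is still in place $j$ rounds later, she is at $\pi(j)$ and commits. So every focus is eventually lost or committed, and \eqref{eq:queue} gives (C). Her states form a path and she never replaces the witness of an $\E$-block, so (E) holds.

Suppose there are infinitely many commits. By (i), her path enters a bottom component and visits all its states infinitely often. So it is generic, and $w$ is typical. Consider any commit, with $b$, $\pi$, $j$ and $C$ as above. Let $c$ be the block of the same formula as $b$ that holds on her path from that commit on. By genericity $c$ is available at $\pi(j)$, so (ii) forces $c\in C$. By Lemma~\ref{lem:blocks}(a) the commit is honoured. This is (F).

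\medskip\noindent\textbf{Bounded chains.}
Replace $M$ by its unravelling into a tree, and let $\varepsilon>0$ bound the transition probabilities from below. Let $\mathcal L$, $\mathcal T$ and $\mathcal D_b$ be deterministic parity automata for the legal words, the typical words, and the words on which $b$ holds. They have priorities on states and accept if the largest priority seen infinitely often is even. Player~0 uses the basic strategy with the following three additions.

\emph{Placing the focus.} Suppose she places the focus on $b$ at the node $x$. The \emph{colour} of a node $y$ at or below $x$ consists of
\begin{itemize}
\item the set of blocks available at $y$,
\item the states of $\mathcal L$ and $\mathcal T$ after reading the labels from the root to $y$, excluding $y$, and
\item the state of $\mathcal D_b$ after reading the labels from $x$ to $y$, excluding $y$.
\end{itemize}
There are finitely many colours. Call a path from $x$ \emph{closed} if, whenever infinitely many of its nodes have a child of some colour, this colour occurs on the path infinitely often. Almost every path is closed. Indeed, at each such node the conditional probability of seeing the colour after any given earlier position is at least $\varepsilon$, so Proposition~\ref{prop:prob}(a) applies.

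She can therefore replace the witness of $b$ by a closed witness $\pi$. Let $I$ be the set of colours that occur infinitely often on $\pi$. Choose a node $y_0\ne x$ on $\pi$ such that
\begin{enumerate}[label=(\roman*)]
\item all nodes of $\pi$ from $y_0$ on, and all their children, have colours in $I$, and
\item the $\mathcal L$-priority of $y_0$ is the largest among the colours in $I$.
\end{enumerate}
If she reaches $y_0$ with the focus in place, she commits.

\emph{During the lock.} In the round of the commit and in all rounds of the lock, her current node $y$ lies on $\pi$. She maintains this as follows. Suppose player~1's direction leads to a child $z$ of $y$ that is not on $\pi$. By (i) the colour of $z$ is in $I$. She \emph{jumps} to a node of $\pi$ strictly below $y$ that has the colour of $z$. The same blocks are available there, and she chooses new witnesses for all current blocks.

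As the guide she names a direction that leads to the child of $y$ on $\pi$. She announces a checkpoint whenever her nodes have shown all colours of $I$ since the previous checkpoint of this lock or, if there is none, since its start.

\emph{After a release.} She \emph{waits} until each $\E$-block $b$ of the first open configuration has been dealt with. This means that its trace has ended, or that for each $\chi_1\U\chi_2\in b$ the trace has since passed a block containing $\chi_2$. She places no focus and makes no jump while waiting. Each surviving trace therefore runs along its witness, and the wait is finite. When she is not waiting, she places the focus whenever the rules allow it.

\smallskip
Jumps preserve colours. So at every round, the states of $\mathcal L$ and $\mathcal T$ on the word played so far are those of her current node. The same holds for $\mathcal D_b$, started when the focus is placed, until that focus is lost or the resulting lock is released.

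\emph{Settled plays.} Let $b$, $\pi$ and $I$ belong to the last commit. If player~1 eventually always chooses the guide, she eventually runs along $\pi$ without jumps and sees all colours of $I$ infinitely often. This gives (S1).

If there are infinitely many checkpoints, the colours that she sees infinitely often are exactly those in $I$. Then $\mathcal L$ and $\mathcal T$ see the same states infinitely often on $w$ as on the branch of $M$ that contains $\pi$. This branch is legal, and it is typical by Lemma~\ref{lem:generic}. Likewise $\mathcal D_b$ sees the same states infinitely often on the play as on $\pi$, where $b$ holds. This gives (S2).

\emph{Unsettled plays.} Each of her nodes is a descendant of the previous one, so they all lie on one branch $\beta$ of $M$. The run of $\mathcal L$ on $w$ arises from its run on $\beta$ by deleting the nodes skipped by jumps. Every lock is finite, so only finitely many nodes are skipped between a commit and the following release. By (i) and (ii), their priorities are at most that of the node $y_0$ of this commit, which is not skipped. So the two runs have the same largest recurring priority. Since $\beta$ is legal, so is $w$.

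Consider an infinite $\E$-trace. If there are finitely many locks, its witness is replaced finitely often, and it is truthful. Suppose there are infinitely many locks and the trace is not truthful. By Lemma~\ref{lem:blocks}(b), one of its blocks contains a formula $\chi_1\U\chi_2$ such that neither this block nor a later one contains $\chi_2$. Then all later blocks contain $\chi_1\U\chi_2$, and the wait after a later release never ends. This contradiction proves (E).

Finally, all locks and all waits are finite, and every focus is eventually lost or committed. So the focus is placed infinitely often, and \eqref{eq:queue} gives (C).
\end{proof}

\section{A Decision Procedure for \texorpdfstring{\ctlp}{CTL*[P]}}\label{sec:decide}

\subsection{An Automaton for the Lost Plays}

We regard a play as an infinite word whose letters record the configuration and all choices of one round. There are $2^{O(n+N\log(kN))}$ such letters.

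\begin{lemma}\label{lem:nba}
For each of the three games one can construct a nondeterministic B\"uchi automaton with $O(nN^2)$ states that accepts an infinite play iff player~0 loses it.
\end{lemma}

\begin{proof}
We use three kinds of component.

The first verifies that a given block holds from a given position. It guesses the later blocks and checks, for each until formula, that infinitely often the formula is absent or its right argument is present. This is correct by Lemma~\ref{lem:blocks}(b), since an unfulfilled until formula persists. With a counter for the until formulas it has $O(nN)$ states.

The second guesses a block of some $\Delta_i$ and verifies that its trace is infinite. It has $O(N)$ states, and it sees the commits made on this trace.

The third kind has a constant number of states. It checks that some event occurs infinitely often or only finitely often, or that the focus placed in a guessed round ends in a commit, or in the last commit.

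A word fails to be legal or typical iff, for some $i$ and some $Q\psi\notin a_i$ of the relevant kind, a block of $Q\psi$ containing $\psi$ holds on $w^i$. A block fails to hold iff another block of the same formula holds. This covers traces that are not truthful and commits that are not honoured. Therefore each way of violating Definition~\ref{def:win} is recognised by a product of at most one component of the first kind, at most one of the second, and a bounded number of the third. There is a bounded number of such ways, and we take the union.
\end{proof}

\subsection{The Reduction to Parity Games}

\begin{proposition}[\cite{Pit07,EJ91,Zie98}]\label{prop:parity}
A B\"uchi automaton with $s$ states has an equivalent deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$ priorities, computable in time polynomial in $2^{s\log s}$ and the size of the alphabet. In a parity game with $v$ nodes and $p$ priorities the winner has a positional winning strategy, and the winner can be computed in time $v^{O(p)}$.
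\end{proposition}

\begin{theorem}\label{thm:solve}
The winner of $\game{\K}$ can be computed in time $2^{(nN\log k)^{O(1)}}$. If player~0 wins, she has a finite-memory winning strategy with at most that many situations.
\end{theorem}

\begin{proof}
Determinise the automaton of Lemma~\ref{lem:nba}, and complement it by adding $1$ to all priorities. Form its product with the graph of the game, keeping the first round as a separate node and sending dead ends to a losing sink. Since the automaton is deterministic, the resulting parity game has the same winner. It has $2^{(nN\log k)^{O(1)}}$ nodes and $O(nN^2)$ priorities. A positional strategy in it is a strategy for $\game{\K}$ whose memory is the state of the automaton. Now apply Proposition~\ref{prop:parity}.
\end{proof}

\begin{corollary}\label{cor:upper}
Satisfiability of \ctlp{} formulas over general, over bounded and over finite Markov chains is in \textup{2EXPTIME}. This remains true if a bound $k\ge2$ on the width is part of the input.
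\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may replace a missing bound, or one above $m+2$, by $m+2$. Since $N\le m2^n$, Theorem~\ref{thm:solve} gives the running time $2^{2^{O(n)}}$.
\end{proof}

\subsection{Model Theory}

\begin{corollary}\label{cor:models}
Let $\vartheta\in\ctlp$ and $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $\vartheta$ has a model in one of the three classes, then it has one of width at most $m+2$ in the same class.
\item If $\vartheta$ has a finite model of width at most $k$, then it has one of width at most $k$ with $2^{2^{O(n)}}$ states.
\item Fix any transition probabilities on the complete $k$-ary tree that are all at least some $\varepsilon>0$. Then $\vartheta$ holds in some labelling of this tree iff it has a bounded model of width at most $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is contained in Theorem~\ref{thm:main}. For (b) we may assume $k\le m+2$. The finite chain in the proof of Theorem~\ref{thm:sound} has at most $kH+1$ states, and Theorem~\ref{thm:solve} bounds $H$. For (c), the bounded case of that proof works for any such probabilities.
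\end{proof}

By (c), Corollary~\ref{cor:upper} covers satisfiability over the binary tree with the coin-tossing measure. It also follows that a constant bias of the coin does not change which formulas are satisfiable.

\section{On Fragments of \texorpdfstring{\ctlp}{CTL*[P]}}\label{sec:fragments}

\subsection{The Fragment without Ordinary Path Quantifiers}

Without a bound on the width, hardness for \ctlp{} is inherited from \ctls. We show that it holds for every width, and even without $\E$ and $\A$.

A \emph{safety formula} is built from literals with $\wedge$, $\vee$, $\X$ and $\R$. Let its propositions be divided into inputs and outputs. The formula is \emph{realisable} if there is a strategy that chooses the outputs of each step from the inputs up to and including that step, such that all resulting words satisfy it. Realisability of safety formulas is 2EXPTIME-complete~\cite{AGGMM23}, and a realisable formula has a finite-state strategy~\cite{PR89}.

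\begin{theorem}\label{thm:complete2exp}
For each $\K\in\{\gen,\bnd,\fin\}$, satisfiability of \ctlp{} formulas in $\K$ is \textup{2EXPTIME}-complete, both with unrestricted width and for each fixed width bound $k\ge2$. The same holds for the fragment without $\E$ and $\A$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:upper} only hardness remains. Let $\psi$ be a safety formula with inputs $i_1,\dots,i_r$, where $r\ge1$, and let $e$ and $c$ be fresh propositions. We spread each step over $r+1$ positions. The formula
\[
\kappa:=c\wedge\G\Bigl(\neg c\vee\bigl(\X^{r+1}c\wedge\textstyle\bigwedge_{t=1}^r\X^t\neg c\bigr)\Bigr)
\]
says that $c$ marks the multiples of $r+1$. We read input $i_t$ of step $j$ from $e$ at position $j(r+1)+t$, and the outputs of step $j$ at position $j(r+1)+r$.

Accordingly, define $\widehat\psi$ by replacing $i_t$ with $\X^te$, $\neg i_t$ with $\X^t\neg e$, each output literal $l$ with $\X^rl$, each $\X\chi$ with $\X^{r+1}\widehat\chi$, and each $\chi_1\R\chi_2$ with $(c\wedge\widehat\chi_1)\R(\neg c\vee\widehat\chi_2)$. A word satisfying $\kappa$ satisfies $\widehat\psi$ iff the word that it encodes satisfies $\psi$. Let
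\[
\vartheta_\psi:=\Pp_{=1}\G(\Pp\X e\wedge\Pp\X\neg e)\;\wedge\;\Pp_{=1}(\kappa\wedge\widehat\psi).
\]
Both arguments of $\Pp_{=1}$ are safety properties. A violation is thus witnessed by a finite path, and finite paths have positive probability. So in any model of $\vartheta_\psi$ all paths from $s^*$ satisfy $\kappa\wedge\widehat\psi$, and every reachable state has a successor with $e$ and one without. Walking through the model according to the input bits gives a strategy that realises $\psi$. Conversely, a finite-state strategy for $\psi$ gives a finite model of width $2$, in which each step tosses a fair coin for $e$. The reduction is polynomial.
\end{proof}

\subsection{The CTL-like Fragment}

Suppose each quantifier is applied to a single temporal operator whose arguments are state formulas, as in CTL. Then the sets $\Cl(\xi)$ have bounded size, and $N=O(n)$. Without any change to the games, Theorem~\ref{thm:solve} then gives singly exponential time for all three classes and all widths. The same is true whenever the sets $\Cl(\xi)$ have size $O(\log n)$.

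\section{Comparison with Existing Methods}\label{sec:compare}

Table~\ref{tab:cmp} lists the upper bounds for logics with full linear-time path formulas.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & Quantifiers & Models & Upper bound\\
\midrule
\cite{EJ99,FLL13} & $\E$ & transition systems & 2EXPTIME\\
\cite{KL83} & $\Pp$ & $\gen$, $\bnd$, $\fin$ & 2NEXPTIME\\
\cite{BFK08,FG18} & $\Pp$ & $\gen$ & 3EXPTIME\\
\cite{FG18} & $\E,\Pp$ & $\gen$, binary tree & 3NEXPTIME $\cap$ co-3NEXPTIME\\
here & $\E,\Pp$ & $\gen$, $\bnd$, $\fin$, any width & 2EXPTIME\\
\bottomrule
\end{tabular}
\caption{Upper bounds for satisfiability. Each quantifier comes with its dual.}\label{tab:cmp}
\end{table}

For formulas without $\Pp$, our results amount to the characterisation and the asymptotic bounds of Proposition~\ref{prop:fll}. The gain is that they now hold for the larger logic. From~\cite{FLL13} we take the organisation into blocks and traces, and the idea of determinising only the winning condition. Our rules are coarser than theirs: one round covers a whole step in the model, and universal requirements appear only in the winning condition.

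Fournier and Gimbert translate a formula into an alternating nonzero automaton of doubly exponential size, and their emptiness test is exponential in this size. In our games a configuration is a set of blocks, of which there are only exponentially many. Deterministic automata for individual blocks occur in the completeness proof but not in the algorithm. The algorithm determinises a single automaton of exponential size.

Several ingredients have earlier sources. Blocks are the states of the tableau of Vardi and Wolper~\cite{VW94}, whose backward determinism was exploited for Markov chains by Courcoubetis and Yannakakis~\cite{CY95}. The focus is borrowed from Lange and Stirling~\cite{LS01}. Vanishing transition probabilities are used to build models in~\cite{BFKK08}. The set $I$ of colours plays the role of an end component~\cite{dA97}, and the accounting of priorities across jumps follows the jumping game of~\cite{BGK17}. Windows of growing length are a known way to combine sure and almost-sure objectives in Markov decision processes~\cite{BRR17}. Boolean combinations of all four kinds of objective, without nesting, are treated in~\cite{BGR20}. What commits and locks add is a way to express these probabilistic arguments, for nested formulas, in a winning condition whose complement has a B\"uchi automaton of only exponential size.

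\section{Further Work}\label{sec:further}

The procedure has not been implemented, and it still relies on B\"uchi determinisation. We also have not treated past operators, or logics that combine probabilities with quantification over the strategies of several agents. It would be interesting to know whether commits and locks give optimal procedures there too. Finally, winning strategies for player~1 certify unsatisfiability, and one may ask whether they can be turned into proofs in a natural calculus for \ctlp.

\end{document}
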